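\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\lp}[2]{\langle #1,#2\rangle}

\title{On nested counting and the fast matching\\ of regular expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{counting operator} $S\{l,u\}$ is a standard extension of regular expressions. A matcher is \emph{fast} if its running time is linear in the text and independent of the bounds $l$ and $u$. We study the open problem of fast matching when counting operators are \emph{nested}. Our tool is an interval abstraction, designed for the real-time logic MITL, which we apply to sets of counter values. We obtain a fast matcher for \emph{all deterministic expressions}, the class prescribed by XML Schema, at any depth and with any bounds. For arbitrary expressions whose bounds are non-punctual, at most $U$, and nested to depth $d\geq 2$, we obtain a cost of $O(U^{d-2})$ per letter. Depth two is thus fast, and we show that the exponent is optimal for combinatorial algorithms under the clique hypothesis. Finally, every expression can be matched fast up to any fixed relative error on its bounds.
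\end{abstract}

\section{Introduction}

\emph{Automata-based matching} \cite{G61,T68} is the usual way to obtain predictable running times for regular expressions. The expression is compiled into a nondeterministic automaton, and the text is read once while the set of reachable states is updated. Each letter then has a cost that depends only on the size of the automaton.

Practical dialects add a \emph{counting operator}: $S\{l,u\}$ matches between $l$ and $u$ repetitions of $S$. For instance, $(b\,a\{2,50\})\{1,1000\}$ describes up to a thousand records, each with a header and between two and fifty items. Unfolding $d$ nested operators with bounds up to $U$ multiplies the size of the automaton by up to $U^d$, and bounds in the millions occur in real schemas \cite{BMT15}. One therefore asks for \emph{fast matching}, in time linear in the text and independent of the bounds. Hol\'ik \textit{et al.} \cite{HSTV23} describe this problem as open for at least two decades, with a reference to Sperberg-McQueen's notes on counters in XML Schema \cite{S04}.

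Most progress concerns \emph{flat} expressions, in which counting is not nested. Counting-set automata \cite{THL20} store sets of counter values in registers, and they give a fast matcher for flat \emph{synchronizing} expressions \cite{HSTV23}. Berglund, van der Merwe and Sung \cite{BMS26} reduce the cost of copying these registers by keeping them sparse, again for flat expressions.

Less is known about nested counting. The general algorithm of Kilpel\"ainen and Tuhkanen \cite{KT03} is polynomial but not linear in the text. \emph{Strongly} deterministic expressions compile into deterministic counter automata \cite{H09,GGM12}. XML Schema, however, prescribes only \emph{weak} determinism, which leaves the counters nondeterministic: in $(a\{2,3\})\{4,6\}$, one cannot tell which counter the third $a$ increments. We know of no fast matcher for this class, and the algorithm of \cite{BMT15} still depends on the bounds. On the negative side, Nogami, Nakamura and Terauchi \cite{NNT26} prove conditional lower bounds for nested uses of $S\{2,2\}$. These rely on exact bounds and on a depth that grows with the input, so they do not exclude fast matching.

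A similar difficulty arises in real-time verification, where an alternating timed automaton can create unboundedly many copies of its clock. Brihaye, Esti\'evenart and Geeraerts \cite{BEG13} group these copies into \emph{intervals} and keep only the endpoints. When the timing constraints are \emph{non-punctual}, as in MITL \cite{AFH96}, they show that boundedly many intervals suffice. The number of intervals is governed by the ratio between the endpoints of a constraint and its length.

In this paper, we carry that idea over to nested counters, by means of two ingredients. The first (Section~\ref{sec:sem}) is an \emph{interval semantics} for numbers of iterations. Once we know which leaf of the expression matches each letter, these numbers form a single interval at every level. Otherwise, they can be merged into a number of intervals that depends only on the ratio $\rho=\lceil u/(u-l+1)\rceil$. The second (Section~\ref{sec:match}) is a way to merge an inner counter although its values are tied to those of the outer ones: we freeze the values in a table, and merge the \emph{increments} that are applied to it. For an expression of size $m$, we obtain the following results.
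\begin{enumerate}
\item Every weakly deterministic expression is matched in time $O(m^2)$ per letter, whatever its depth and bounds (Theorem~\ref{thm:det}).
\item Every expression of fixed depth $d\geq2$ with ratios at most $\rho$ is matched in amortised time $O(m^3\rho^2U^{d-2})$ per letter (Theorem~\ref{thm:np}).
\item The exponent $d-2$ is optimal under the combinatorial clique hypothesis, even if all operators have the form $\{0,u\}$. A fast matcher of any kind for depth three would detect triangles in quadratic time (Theorem~\ref{thm:low}).
\item Every expression has a fast matcher that is exact up to a factor $1+\eta$ on the bounds, for any fixed $\eta>0$ (Theorem~\ref{thm:tol}).
\end{enumerate}

On the \emph{practical} side, the first result settles the fast matching problem for the class of XML Schema, with an algorithm that only manipulates a stack of intervals. On the \emph{theoretical} side, the next two locate the limit of fast matching for non-punctual counting between depths two and three. The upper bounds are unconditional. The lower bounds are reductions, and are only as strong as the hypotheses they start from.

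\medskip\noindent\textbf{Remark.} Proofs that are sketched in the text are given in full in the appendix.

\section{Preliminaries}

\paragraph{Basic notions.} All intervals are intervals of integers, and $[a,b]$ is empty if $a>b$. For $X,Y\subseteq\mathbb{Z}$ we write $X+Y=\{x+y\mid x\in X,y\in Y\}$ and $X+j=X+\{j\}$. A sum of intervals is an interval. We say that $X$ \emph{meets} $Y$ if $X\cap Y\neq\emptyset$. For a text $w=w_1\cdots w_n$, we write $w(i,t]=w_{i+1}\cdots w_t$. Time is measured on a RAM with the usual arithmetic, including division, whose words can hold $n$, the size of the expression and its bounds.

\paragraph{Expressions with counting.} Expressions are generated by
\[
R::=\varepsilon\ \ \big|\ \ c\ \ \big|\ \ (R\mid R)\ \ \big|\ \ R\cdot R\ \ \big|\ \ R^*\ \ \big|\ \ R\{l,u\}.
\]
Here $c$ is a \emph{class}, that is, a nonempty set of letters with a constant-time membership test. The bounds satisfy $l\in\N$, $1\leq u\leq\infty$ and $l\leq u$. We let $L(S\{l,u\})=\bigcup_{l\leq k\leq u}L(S)^k$, and call $S$ the \emph{body}. We say that $S$ is \emph{nullable} if $\varepsilon\in L(S)$. We write $K_S=L(S)\setminus\{\varepsilon\}$, and $P_S$ for the set of nonempty prefixes of words of $L(S)$.

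The \emph{size} $m$ is the number of nodes of the syntax tree. The \emph{depth} is the nesting depth of counting operators, and $U\geq1$ is an upper bound on the finite bounds. An operator is \emph{outermost} if it lies in no other, and \emph{innermost} if it contains no other. Its \emph{ratio} is $\lceil u/(u-l+1)\rceil$, or $1$ if $u=\infty$. We call a family of expressions \emph{non-punctual} if its ratios are bounded by a constant. For instance, $\{0,u\}$, $\{1,u\}$, $\{l,2l\}$ and $\{l,\infty\}$ have ratio at most $2$, whereas $\{u,u\}$ has ratio $u$.

\begin{definition}
A \emph{matcher} decides whether $w\in L(R)$. It is \emph{fast} if it runs in time $f(m)\cdot n$ for some function $f$. It is \emph{online} if it gives the answer for each prefix of $w$ before reading the next letter.
\end{definition}

\paragraph{Deterministic expressions.} The occurrences of classes in $R$ are its \emph{positions}. The \emph{marked} expression $\bar R$ is obtained by treating each position as a letter of its own. A word $x$ of positions is a \emph{marking} of $w$ if $|x|=|w|$ and each $w_i$ belongs to the class of $x_i$. Thus $w\in L(R)$ iff some marking of $w$ is in $L(\bar R)$. We call $x$ \emph{viable} if it is a prefix of a word of $L(\bar R)$.

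\begin{definition}[see \cite{GGM12}]
$R$ is \emph{(weakly) deterministic} if, whenever $xp$ and $xq$ are viable for positions $p\neq q$, the classes of $p$ and $q$ are disjoint.
\end{definition}

\paragraph{Normal form.} For $1\leq l\leq u$, the \emph{loop} $S\lp{l}{u}$ denotes $\bigcup_{l\leq k\leq u}K_S^k$. To put $R$ in \emph{normal form}, we first replace every subexpression without positions by $\varepsilon$. We then replace $S\{l,u\}$ by $S\lp{l}{u}$ if $l\geq1$ and $S$ is not nullable, and by $\varepsilon\mid S\lp{1}{u}$ otherwise. This preserves $L(R)$ and $L(\bar R)$, keeps the size in $O(m)$ and increases no ratio. Every subexpression then has a nonempty language, and no loop is nullable.

\paragraph{Position automata.} The \emph{atoms} $\alpha_1,\dots,\alpha_r$ of an expression $S$ in normal form are its maximal subexpressions that are classes or loops. Since $S$ is an ordinary expression over its atoms, Glushkov's construction \cite{G61} yields the usual subsets $\mathrm{First}$, $\mathrm{Last}$ and $\mathrm{Follow}(p)$ of $[1,r]$. We define a weighted automaton with states $Q=[0,r]$ and final states $F=\mathrm{Last}$. The set $\Delta[p,q]\subseteq\{0,1\}$ of weights of the edges from $p$ to $q$ is given by
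\begin{align*}
0\in\Delta[p,q]&\iff p\geq 1\text{ and }q\in\mathrm{Follow}(p),\\
1\in\Delta[p,q]&\iff p\in\{0\}\cup F\text{ and }q\in\mathrm{First}.
\end{align*}
A path $q_0q_1\cdots q_j$ \emph{reads} the words of $L(\alpha_{q_1})\cdots L(\alpha_{q_j})$. Edges of weight $1$ start an iteration, and no atom is nullable. Hence, for $k\geq1$,
\begin{equation}\label{eq:path}
z\in K_S^k\iff\text{some path of weight $k$ from $0$ to $F$ reads $z$.}
\end{equation}
If $r\geq1$, every state lies on a path from $0$ to $F$.

\section{An interval semantics for counting}\label{sec:sem}

The standard semantics of counting assigns a value to every open counter, and a matcher has to track a set of such vectors. We work instead with sets of \emph{counts}. For an expression $E$ and a nonempty word $x$, let
\[
C_E(x)=\{k\geq1\mid x\in K_E^k\},\qquad D_E(x)=\{k\geq1\mid x\in K_E^{k-1}P_E\}.
\]
So $x\in L(E)$ iff $1\in C_E(x)$, and $x\in P_E$ iff $1\in D_E(x)$. These sets need not be intervals: for $E=a\mid aaa$ we have $C_E(a^5)=\{3,5\}$.

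\paragraph{Counts of marked expressions.} Let $E$ be marked and in normal form, with every $S^*$ rewritten as $\varepsilon\mid S\lp{1}{\infty}$. Let $x$ be a nonempty word over the positions of $E$. We use the following rules.
\begin{itemize}
\item[(R1)] If $E$ is a position, then $C_E(x)=D_E(x)=\{|x|\}$.
\item[(R2)] Let $E=S\lp{l}{u}$. Writing $a/\infty=0$,
\begin{align*}
C_S(x)=[a,b]\neq\emptyset&\implies C_E(x)=[\max(1,\lceil a/u\rceil),\lfloor b/l\rfloor],\\
D_S(x)=[a,b]\neq\emptyset&\implies D_E(x)=[\max(1,\lceil a/u\rceil),\lceil b/l\rceil],
\end{align*}
and an empty set for $S$ gives an empty set for $E$.
\item[(R3)] Let $E$ be $A\mid B$ or $A\cdot B$. Cut $x$ into maximal \emph{runs} $x_1\cdots x_r$, each over the positions of $A$ or over those of $B$. Let $Z_i$ be $C_A(x_i)$ or $C_B(x_i)$ accordingly. When computing $D_E(x)$, use $D$ instead of $C$ for the last run. The result is the sum of the \emph{contributions} of the runs. For $A\mid B$, the contribution of $x_i$ is $Z_i$. For $A\cdot B$, it is given by the first line that applies:
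\[
\begin{array}{l|l|l}
\text{run of }A&B\text{ nullable}&Z_i\\
&i=r\text{ and we compute }C_E(x)&\emptyset\\
&\text{otherwise}&Z_i\cap\{1\}\\\hline
\text{run of }B,\ i=1&A\text{ nullable}&Z_i\\
&\text{otherwise}&\emptyset\\\hline
\text{run of }B,\ i>1&A\text{ and }B\text{ nullable}&Z_i+\{-1,0\}\\
&A\text{ nullable}&Z_i+\{-1\}\\
&\text{otherwise}&(Z_i\cap\{1\})+\{-1\}
\end{array}
\]
\end{itemize}

\begin{proposition}\label{prop:int}
For such $E$ and $x$, the sets $C_E(x)$ and $D_E(x)$ are intervals, and they are given by (R1)--(R3).
\end{proposition}
\begin{proof}[Proof (sketch)]
In a loop, $k$ iterations of $S$ can be grouped into $g$ iterations of $E$ iff $gl\leq k\leq gu$. At a binary node, the two children have disjoint positions, so the runs can be factorised independently. The only interaction is that the end of a run of $A$ may be glued to the start of the next run of $B$.
\end{proof}

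The counterpart of this fact for unordered words (bags) is due to Staworko \textit{et al.} \cite{SBL15}. Here we also need the order of the letters, and the sets $D_E$, which will let us discover the marking online.

\begin{example}
Let $S=a\lp{2}{3}$ and $E=S\lp{4}{6}$. We get $C_S(a^{11})=[4,5]$ and $C_E(a^{11})=\{1\}$, so $a^{11}$ matches. On $a^7$ we get $C_S=\{3\}$, $C_E=\emptyset$, $D_S=[3,4]$ and $D_E=\{1\}$. So $a^7$ does not match, but it is viable.
\end{example}

\paragraph{Merging counts.} For unmarked expressions we use several intervals. Fix bounds $l,u$ of ratio $\rho$, and let $s=u-l+1$. For finite $X,Y\subseteq\N$, write $X\equiv Y$ if
\[
\forall j\in\N:\quad X+j\text{ meets }[l,u]\iff Y+j\text{ meets }[l,u].
\]
Cut $\N$ into \emph{cells} of $s$ consecutive integers, with a single cell if $u=\infty$. We obtain $\Merge(X)$ by deleting the elements above $u$, grouping the remaining elements of each cell into one interval, and keeping only its endpoints.

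\begin{proposition}\label{prop:merge}
The relation $\equiv$ is a congruence for $\cup$ and $+$. Moreover, $\Merge(X)$ is a subset of $X$ with at most $2(\rho+1)$ elements, and $\Merge(X)\equiv X$.
\end{proposition}
\begin{proof}
The case of $\cup$ is clear. The set $X+Z+j$ meets $[l,u]$ iff $X+(z+j)$ does for some $z\in Z$, which gives the case of $+$. At most $\rho+1$ cells meet $[0,u]$. Finally, let $x\in X$ lie in $J=[l-j,u-j]$, and let $a\leq x\leq b$ be the endpoints kept in its cell. The interval $J$ has $s$ elements, so it does not fit strictly between $a$ and $b$. Hence it contains $a$ or $b$.
\end{proof}

This is a discrete form of the grouping of clock copies in \cite{BEG13}, in the same spirit as the sparse sets of \cite{BMS26}. It handles one counter, but it does not apply directly to an inner counter. Indeed, an inner value in the middle of a cell may be the only one that comes with a suitable value of the outer counter.

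\section{From nested counting to fast matchers}\label{sec:match}

\paragraph{Deterministic expressions.} The rules of Section~\ref{sec:sem} can be evaluated incrementally, and this gives our first matcher.

\begin{theorem}\label{thm:det}
Every deterministic expression, of any depth and with any bounds, has an online matcher that uses $O(m)$ words of memory and worst-case time $O(m^2)$ per letter.
\end{theorem}
\begin{proof}[Proof (sketch)]
Only the nodes above the current position have an unfinished run. Each binary node among them stores one interval, the sum of the contributions of its finished runs. On a new letter, we try every position that could match it and use $D$ to test viability. By determinism, at most one position passes the test.
\end{proof}

\paragraph{Gates.} Without determinism, we see each atom as a device that transports information about the enclosing counters. Let $(\mathcal P,\sqcup,\bot)$ be a \emph{semilattice}, that is, a commutative and idempotent monoid. A \emph{$\mathcal P$-operation} is a join, a copy, or the creation of $\bot$.

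\begin{definition}
A \emph{$\mathcal P$-gate} for an atom $\alpha$ is an online algorithm which, at each step $t\geq1$, receives $e_{t-1}\in\mathcal P$ and the letter $w_t$, and returns
\[
o_t=\bigsqcup\{e_i\mid 0\leq i<t,\ w(i,t]\in L(\alpha)\}.
\]
\end{definition}

We say that a body $S$ is \emph{count-unambiguous} if the languages $K_S^k$ are pairwise disjoint. This includes the synchronizing bodies of \cite{HSTV23}, where no word of $L(S)^k$ has a prefix in $L(S)^{k+1}$. The inclusion is strict, as $a\mid b\mid abc$ shows. The next proposition says that an innermost counter costs only a bounded number of joins per letter, whatever it transports.

\begin{proposition}\label{prop:gate}
Let $\alpha=S\lp{l}{u}$ be an innermost loop of size $m$, with $l=1$ or $u\leq2l$. Let $\theta$ be $1$ if $S$ is count-unambiguous, and the ratio of $\alpha$ otherwise. For every $\mathcal P$, there is a $\mathcal P$-gate for $\alpha$ whose first $t$ steps take $O(m^3\theta t)$ word operations and $O(m^2\theta t)$ $\mathcal P$-operations.
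\end{proposition}
\begin{proof}[Proof (sketch)]
Cut the text into blocks of length $\Theta(u)$. At the start of a block, we tabulate, for each state and each $j\leq u$, the join of the inputs that may leave the loop after $j$ more iterations. The table is not modified during the block. We only track the possible values of $j$, and \emph{these} can be merged by Proposition~\ref{prop:merge}. Inputs received during the block need no counter, because the block is too short for their count to matter. The table is rebuilt once per block.
\end{proof}

\begin{theorem}\label{thm:np}
Fix $d\geq2$, and let $R$ have depth at most $d$. Assume that:
\begin{enumerate}
\item every outermost operator that is not innermost has ratio at most $\rho$;
\item every innermost operator has ratio at most $\rho$ or a count-unambiguous body.
\end{enumerate}
Then $R$ has an online matcher that runs in time $O(m^3\rho^2U^{d-2}\,n)$. In particular, non-punctual expressions of depth two are matched in time $O(m^3n)$.
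\end{theorem}
\begin{proof}[Proof (sketch)]
We connect gates along the edges of the position automata. The outermost counter is stored as a merged set of size $O(\rho)$. Each of the at most $d-2$ intermediate counters indexes an array. The innermost counter is handled by Proposition~\ref{prop:gate}.
\end{proof}

\paragraph{The limit of fast matching.} Merging thus removes two factors $U$ from the cost of unfolding. We show that it cannot be expected to remove more. The \emph{combinatorial clique hypothesis} (see \cite{ABV18}) states that, for all $k\geq3$ and $\eta>0$, no combinatorial algorithm detects $k$-cliques in $N$-vertex graphs in time $O(N^{k-\eta})$. As usual, `combinatorial' is an informal term that excludes fast matrix multiplication. Our matchers and reductions use only lists and tables.

\begin{theorem}\label{thm:low}
For each $d\geq3$ there is a family $\mathcal R_d$ of expressions of depth $d$, which differ only in their bounds and use only operators $\{0,u\}$, such that the following hold for $0<\eta\leq1$.
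\begin{enumerate}
\item A matcher for $\mathcal R_d$ in time $O(U^{d-2-\eta}\,n)$ detects $(2d-3)$-cliques in time $O(N^{2d-3-\eta})$. In particular, a fast matcher for $\mathcal R_3$ detects triangles in time $O(N^2)$.
\item If every $\mathcal R_d$ has a matcher in time $O(n^{2-\eta})$, then the strong exponential time hypothesis is false.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof (sketch)]
The expression chooses numbers $i_1,\dots,i_{d-1}$ in the first half of the text, and $j_1,\dots,j_{d-1}$ in the second half. With $\delta_h=j_h-i_h$, the $d$ upper bounds express the chain $0\leq\delta_1\leq\dots\leq\delta_{d-1}\leq0$. Together, they therefore test $d-1$ equalities.
\end{proof}

\paragraph{Matching with a tolerance.} This reduction depends on the precise value of each bound, and that dependence is unavoidable. Let $R^\eta$ be obtained from $R$ by replacing each $\{l,u\}$ with $\{\lceil l/(1+\eta)\rceil,\lfloor(1+\eta)u\rfloor\}$.

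\begin{theorem}\label{thm:tol}
Fix $d$ and a rational $0<\eta\leq1$. Given any $R$ of depth at most $d$, an algorithm running in time $m^{O(1)}n$ accepts all words of $L(R)$ and rejects all words outside $L(R^\eta)$.
\end{theorem}
\begin{proof}[Proof (sketch)]
We summarise the blocks of length $2^h$ bottom-up, grouping counts into intervals of relative length $O(\eta/h^2)$. The errors form a convergent series. A block costs only a polynomial in $h$, so the costs per letter form one too.
\end{proof}

\section{Future works: towards fast matchers in practice}

The matcher of Theorem~\ref{thm:det} could be added directly to a schema validator. It currently tests the candidate positions one at a time, and sharing this work should reduce its dependence on $m$.

The matcher of Theorem~\ref{thm:np} rebuilds its tables at the end of each block, so its bound is amortised. A streaming implementation would have to spread that work over the next block. The theorem also says nothing about exact bounds on an outermost operator that contains other operators, or on an innermost operator with a count-ambiguous body.

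Finally, Theorem~\ref{thm:low} determines the exponent only for combinatorial algorithms. We do not know how far fast matrix multiplication can lower it.

\appendix

\section{Proof of Proposition~\ref{prop:int}}

We argue by induction on $E$. Each rule maps intervals to intervals, so it suffices to check the rules. Rule (R1) is immediate.

\paragraph{Loops.} Let $E=S\lp{l}{u}$. We have $P_E=\bigcup_{1\leq k\leq u}K_S^{k-1}P_S$. For the inclusion from right to left, note that a word of $K_S^{k-1}P_S$ extends to a word of $K_S^{\max(k,l)}$. It follows that
\[
K_E^g=\bigcup_{gl\leq k\leq gu}K_S^k,\qquad K_E^{g-1}P_E=\bigcup_{(g-1)l+1\leq k\leq gu}K_S^{k-1}P_S.
\]
A nonempty interval $[a,b]$ meets $[gl,gu]$ iff $a\leq gu$ and $gl\leq b$. It meets $[(g-1)l+1,gu]$ iff $a\leq gu$ and $(g-1)l+1\leq b$. Solving for $g\geq1$ gives (R2).

\paragraph{Unions.} If $E=A\mid B$, then $K_E=K_A\cup K_B$ and $P_E=P_A\cup P_B$. Every factor therefore lies within one run, and a factorisation of $x$ is an independent choice of a factorisation of each run.

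\paragraph{Concatenations.} Let $E=A\cdot B$. The set $K_E$ consists of $K_AK_B$, of $K_A$ if $B$ is nullable, and of $K_B$ if $A$ is nullable. Since $L(B)\neq\emptyset$, the set $P_E$ consists of $P_A$, of $K_AP_B$, and of $P_B$ if $A$ is nullable.

Call \emph{border} a place where a run of $A$ is followed by a run of $B$. A factorisation counted by $C_E(x)$ or $D_E(x)$ is then obtained in two steps. First, cut each run into \emph{pieces} from $K_A$ or $K_B$, except that the last piece of $x$ is taken from $P_A$ or $P_B$ in the case of $D_E$. Second, at some of the borders, glue the two adjacent pieces. The only constraints are:
\begin{itemize}
\item[(a)] a piece of $A$ may stay unglued only if $B$ is nullable, or if it is the last piece of $x$ and we compute $D_E$;
\item[(b)] a piece of $B$ may stay unglued only if $A$ is nullable.
\end{itemize}
The number of factors is the number of pieces minus the number of glued borders. Only the last piece of a run of $A$, and the first piece of a run of $B$, can be glued.

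If $B$ is not nullable, (a) forces each run of $A$ to be a single piece, and forbids a final run of $A$ in the case of $C_E$. If $A$ is not nullable, (b) forces each run of $B$ to be a single piece, and forbids an initial run of $B$. Gluing is optional at every border if both $A$ and $B$ are nullable, and compulsory at every border otherwise. The remaining choices are independent. Charging each glued border to the run of $B$ that follows it gives the table in (R3).\qed

\section{Proof of Theorem~\ref{thm:det}}

Put $\bar R$ in the form required by Proposition~\ref{prop:int}, and compute which nodes are nullable. This takes time $O(m)$ and gives the answer for the empty text.

Let $x$ be a nonempty word of positions that ends in $p$. A node $E$ is \emph{active} if it lies on the branch from the root to $p$. For such a node, let $x_E$ be the longest suffix of $x$ over the positions of $E$. If $E'$ is the active child of $E$, then $x_{E'}=x_E$ when $E$ is a loop, and $x_{E'}$ is the last run of $x_E$ when $E$ is binary. The \emph{record} of $x$ consists of:
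\begin{itemize}
\item the position $p$ and the length $|x_p|$;
\item for each active binary node $E$, a flag telling whether $x_E$ has a single run, and the sum $I_E$ of the contributions of all its runs but the last.
\end{itemize}
The contribution of a run other than the last is the same for $C_E$ and $D_E$, and does not depend on what follows. So $I_E$ is well defined, and it is an interval. The record has $O(m)$ numbers, each at most $|x|$.

From the record, the rules give $C_E(x_E)$ and $D_E(x_E)$ for all active nodes, bottom-up, in constant time per node. At the root, this tells whether $x\in L(\bar R)$ and whether $x$ is viable.

The record of $xq$ is also computed in time $O(m)$. If $q=p$, we increment the length. Otherwise, let $E$ be the lowest common ancestor of $p$ and $q$, which is binary. The last run of $x_E$ is now finished, so we add its contribution to $I_E$ and clear the flag of $E$. Each binary node strictly between $E$ and $q$ starts with a single run and the sum $\{0\}$, and the length becomes $1$. The nodes above $E$ are unchanged. For the first letter, the whole branch is initialised in this way.

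By determinism and induction on the length, every text has at most one viable marking. The matcher stores the record of this marking $x$. On a letter $a$, it considers each position $q$ whose class contains $a$, computes the record of $xq$ on a copy, and tests viability. If some $q$ passes, it keeps that record and answers according to whether $xq\in L(\bar R)$. If none passes, it rejects this prefix and all longer ones. There are at most $m$ candidates, and each costs $O(m)$.\qed

\section{Proof of Proposition~\ref{prop:gate}}

\paragraph{Transfer matrices.} The atoms of $S$ are classes. For a word $z$, let $M(z)[p,q]\subseteq[0,|z|]$ be the set of weights of the paths from $p$ to $q$ that read $z$. Then $M(zz')=M(z)M(z')$, where the product uses $\cup$ as addition and $+$ as multiplication. By (\ref{eq:path}), a nonempty word $z$ is in $L(\alpha)$ iff $M(z)[0,f]$ meets $[l,u]$ for some $f\in F$.

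If $S$ is count-unambiguous, every entry has at most one element. To see this, let $z\neq\varepsilon$. Choose a path of weight $c$ from $0$ to $p$ that reads some $y$, and a path of weight $c'$ from $q$ to $F$ that reads some $y'$. Then $yzy'\in K_S^{c+x+c'}$ for every $x\in M(z)[p,q]$, so $x$ is unique.

The gate builds such matrices one letter at a time, by multiplying on the left or on the right. It stores the entries as sorted lists, and applies $\Merge$ after every union. By Proposition~\ref{prop:merge}, each computed entry is an equivalent subset of the true entry, so it has $O(\theta)$ elements. We call the result a \emph{merged copy}. The matrix of a letter has entries included in $\{0,1\}$, so each multiplication takes time $O(m^3\theta)$.

\paragraph{Blocks.} Let $\lambda=u$ if $l=1$, and $\lambda=l-1$ otherwise. In both cases $u\leq4\lambda$. Let $T$ be a multiple of $\lambda$, and let $T<t\leq T+\lambda$. If $\lambda=\infty$, we have only $T=0$. We split $o_t$ into a \emph{recent} part, which comes from the indices $T\leq i<t$, and an \emph{old} part, which comes from the indices $i<T$.

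For a recent index $i$, every path from $0$ that reads $w(i,t]$ has its weight in $[1,\lambda]$. If $l\geq2$, this weight is below $l$, and the recent part is $\bot$. If $l=1$, the weight is always in $[l,u]$. The recent part is then $\bigsqcup_{f\in F}Y_t[f]$, where
\[
Y_t[q]=\bigsqcup\{e_i\mid T\leq i<t,\ M(w(i,t])[0,q]\neq\emptyset\}.
\]
The vector $Y_t$ is reset at the start of each block, and updated along the edges of the automaton with $O(m^2)$ joins per letter. This settles the case $u=\infty$, so from now on $u$ is finite.

\paragraph{The table.} For $q\in Q$ and $j\in\N$, let
\[
W_T[q,j]=\bigsqcup\{e_i\mid i<T,\ M(w(i,T])[0,q]+j\text{ meets }[l,u]\}.
\]
This is $\bot$ if $j>u$ or $T=0$, and these values are not stored. The main observation is that, for all $j\in\N$,
\begin{equation}\label{eq:key}
X\equiv X'\implies\bigsqcup_{x\in X}W_T[q,x+j]=\bigsqcup_{x\in X'}W_T[q,x+j].
\end{equation}
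Indeed, $e_i$ takes part in the left join iff $X+(y+j)$ meets $[l,u]$ for some $y\in M(w(i,T])[0,q]$. This condition is invariant under $\equiv$. So the same inputs take part in both joins, and by idempotence it does not matter how often.

During the block, the gate maintains a merged copy $H_t$ of $M(w(T,t])$. By (\ref{eq:key}) and the identity $M(w(i,t])=M(w(i,T])M(w(T,t])$, the old part of $o_t$ is
\[
\bigsqcup\{W_T[q,x]\mid q\in Q,\ f\in F,\ x\in H_t[q,f]\}.
\]
This takes $O(m^2\theta)$ joins.

\paragraph{Rebuilding the table.} Let $T'=T+\lambda$. For the same reasons,
\[
W_{T'}[q',j]=Z[q',j]\ \sqcup\ \bigsqcup\{W_T[q,x+j]\mid q\in Q,\ x\in H_{T'}[q,q']\},
\]
where $Z[q',j]$ is defined like $W_{T'}[q',j]$, but over the indices $T\leq i<T'$ only. Given $Z$, the new table costs $O(m^2\theta u)$ joins.

To obtain $Z$, the gate stores the letters and inputs of the block. A backward pass computes a merged copy $G_i$ of $M(w(i,T'])$ for each $T\leq i<T'$, in time $O(m^3\theta\lambda)$. With $O(m\theta\lambda+mu)$ $\mathcal P$-operations, the gate then fills in
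\[
V[q',x]=\bigsqcup\{e_i\mid T\leq i<T',\ x\in G_i[0,q']\}\qquad(l-u\leq x\leq u).
\]
Since $G_i[0,q']$ is equivalent to the true entry, we have
\[
Z[q',j]=\bigsqcup_{l-j\leq x\leq u-j}V[q',x]\qquad(0\leq j\leq u).
\]
All these windows have length $s=u-l+1$, so we can use the sliding-window method of \cite{GW93}. Cut the range of $x$ into segments of length $s$, and compute all prefix and suffix joins within each segment. Each window is a suffix of one segment followed by a possibly empty prefix of the next. Hence $Z$ costs $O(mu)$ further joins.

A table is built only after a full block has been read, and $u\leq4\lambda$. The stated bounds follow.\qed

\section{Proof of Theorem~\ref{thm:np}}

Put $R$ in normal form. Replace each innermost loop $S\lp{l}{u}$ such that $l\geq2$ and $u>2l$ by
\[
S\lp{l}{2l}\cdot(\varepsilon\mid S\lp{1}{u-2l}).
\]
The language and the depth are unchanged, the size remains $O(m)$, and the new loops have ratio at most $2$. Proposition~\ref{prop:gate} now applies to every innermost loop, with $\theta=O(\rho)$. A class has an obvious gate, which returns $e_{t-1}$ or $\bot$ according to $w_t$. It remains to treat the other loops.

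Let $\alpha=S\lp{l}{u}$, and let $\mathcal P$ be a semilattice. Consider the maps $\varphi:\N\to\mathcal P$ that equal $\bot$ almost everywhere, with the pointwise join. Let $\sigma$ be the shift, given by $(\sigma\varphi)(0)=\bot$ and $(\sigma\varphi)(k+1)=\varphi(k)$. Let $\iota(e)$ map $0$ to $e$ and everything else to $\bot$. Let $\out(\varphi)=\bigsqcup_{l\leq k\leq u}\varphi(k)$. We identify $\varphi$ and $\psi$ when $\out(\sigma^j\varphi)=\out(\sigma^j\psi)$ for all $j\in\N$. This is a congruence for $\sqcup$ and $\sigma$, and $\out$ respects it. We write $\mathcal P_\alpha$ for the quotient.

\begin{lemma}\label{lem:wire}
From $\mathcal P_\alpha$-gates for the $r$ atoms of $S$, one obtains a $\mathcal P$-gate for $\alpha$. Each step uses $O(r^2)$ additional $\mathcal P_\alpha$-operations and applications of $\sigma$, $\iota$ and $\out$.
\end{lemma}
\begin{proof}
Let $o^q_t$ be the output of the gate of $\alpha_q$, with $o^q_0=\bot$, and let $o^0_t=\iota(e_t)$. At step $t+1$, we give the gate of $\alpha_q$ the input
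\[
e^q_t=\bigsqcup\{\sigma^c(o^p_t)\mid p\in Q,\ c\in\Delta[p,q]\},
\]
and we return $\out(\bigsqcup_{f\in F}o^f_{t+1})$.

Suppose first that this is done on the maps themselves. By induction on $t$, for $q\geq1$, the value $o^q_t(k)$ is the join of the $e_i$ such that some path of weight $k$ from $0$ to $q$ reads $w(i,t]$. For the induction step, split such a path at its last edge, and note that the last atom reads a nonempty factor. By (\ref{eq:path}), the returned value is correct. All operations respect the congruence, so the same holds in the quotient.
\end{proof}

We use two representations of $\mathcal P_\alpha$.
\begin{itemize}
\item If $\alpha$ is outermost, we take for $\mathcal P$ the Booleans. The maps are then finite sets, and the congruence is $\equiv$. We store merged sets as sorted lists. By Proposition~\ref{prop:merge}, each operation takes time $O(\rho)$.
\item Otherwise, we store the array $\varphi(0),\dots,\varphi(u)$. If $u=\infty$, we store instead $\varphi(0),\dots,\varphi(l-1)$ and $\bigsqcup_{k\geq l}\varphi(k)$. Each operation takes $O(U)$ $\mathcal P$-operations.
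\end{itemize}

Starting from the atoms of $R$, we apply Lemma~\ref{lem:wire} recursively to all loops that are not innermost. The resulting Boolean gates for the atoms of $R$ are connected as in the usual simulation of the position automaton. That is, $e^q_0$ is true iff $q\in\mathrm{First}$. For $t\geq1$, $e^q_t$ is true iff $o^p_t$ is true for some $p$ with $q\in\mathrm{Follow}(p)$. Then $w(0,t]\in L(R)$ iff $o^f_t$ is true for some $f\in\mathrm{Last}$. The empty prefix is accepted iff $R$ is nullable.

Every semilattice in use is obtained from the Booleans by at most $d-1$ of the above constructions, and the first of them is of the first kind. Hence every semilattice operation takes time $O(\rho U^{d-2})$. The connections use $O(m^2)$ such operations per letter. The innermost loops together use $O(m^2\rho)$ of them, and $O(m^3\rho)$ word operations, amortised per letter. The position automata are built in time $O(m^3)$. The total is $O(m^3\rho^2U^{d-2}\,n)$.\qed

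\section{Proof of Theorem~\ref{thm:low}}

Let $k=d-1\geq2$ and $N\geq1$. A \emph{box} is a product $X_1\times\dots\times X_k$ of subsets of $[0,N-1]$. We are given a list of \emph{left} boxes and a list of \emph{right} boxes. We first reduce to matching the question whether some left box meets some right box. Encoding objects by gadgets that the expression visits in a nested order is a method of \cite{ABV18,NNT26}. What is specific here is that only upper bounds are available.

\paragraph{The text.} The alphabet $\Sigma$ has four delimiters $\vdash,\triangleright,\triangleleft,\dashv$ and, for $1\leq h\leq k$, a set of \emph{bits} $B_h=\{0_h,1_h,0'_h,1'_h\}$. Let $\chi_h(X)$ be the characteristic vector of $X$, of length $N$, written with $0_h,1_h$. Let $\chi'_h(X)$ be the same vector written with $0'_h,1'_h$. A left box and a right box are encoded respectively by the \emph{gadgets}
\[
{\vdash}\,\chi_1(X_1)\cdots\chi_k(X_k)\,{\triangleright}\qquad\text{and}\qquad{\triangleleft}\,\chi'_k(Y_k)\cdots\chi'_1(Y_1)\,{\dashv}.
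\]
The text consists of all left gadgets followed by all right gadgets.

\paragraph{The expression.} Let $E_{k+1}={\triangleright}\,\Sigma^*\,{\triangleleft}$, and let
\begin{align*}
E_k&=1_k\,(B_k\mid E_{k+1})\{0,N\}\,1'_k,\\
E_h&=1_h\,(B_h\mid B_{h+1}\mid E_{h+1})\{0,2N-1\}\,1'_h\qquad(1\leq h<k),\\
E_0&={\vdash}\,(B_1\mid E_1)\{0,N\}\,{\dashv}.
\end{align*}
The family $\mathcal R_d$ consists of the expressions $\Sigma^*E_0\Sigma^*$ for $N\geq1$. They have depth $d$ and bounds at most $2N$.

\begin{lemma}
The text matches iff some left box meets some right box.
\end{lemma}
\begin{proof}
A factor that matches some $E_h$ starts in a left gadget and ends in a right gadget, so it spans the middle of the text. Let $h\leq k$, and consider the iterations of the operator of $E_h$. At most one of them matches $E_{h+1}$, since two disjoint factors cannot both span the middle. At least one does, since the factor contains a $\triangleright$, which is not a bit. The other iterations are single bits. Hence all the nested factors $E_0,\dots,E_{k+1}$ start in the same left gadget and end in the same right gadget.

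A match is therefore given by two gadgets and by the indices $i_h\in X_h$ and $j_h\in Y_h$ of the letters $1_h$ and $1'_h$ that delimit $E_h$. Conversely, every such choice gives a match, provided that the bounds are respected. With $\delta_h=j_h-i_h$, the numbers of iterations are
\[
\begin{array}{ll}
E_0:& i_1+1+(N-1-j_1)=N-\delta_1,\\[2pt]
E_h:& (N-1-i_h)+i_{h+1}+1+(N-1-j_{h+1})+j_h=2N-1+\delta_h-\delta_{h+1},\\[2pt]
E_k:& (N-1-i_k)+1+j_k=N+\delta_k.
\end{array}
\]
The bounds thus say that $0\leq\delta_1\leq\dots\leq\delta_k\leq0$. This holds iff $i_h=j_h$ for all $h$.
\end{proof}

\paragraph{Cliques.} Take a loopless graph on $[0,N-1]$. For each ordered $(k-1)$-clique $v=(v_1,\dots,v_{k-1})$, let $\Gamma(v)$ be its set of common neighbours. Create the left box $\{v_1\}\times\dots\times\{v_{k-1}\}\times\Gamma(v)$ and the right box $\Gamma(v)^k$. The left box of $v$ meets the right box of $v'$ iff $v$ extends to a $k$-clique inside $\Gamma(v')$. So the text matches iff the graph has a clique of size $2k-1=2d-3$.

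The text has length $O(N^k)$ and is built in time $O(N^k)$. The assumed matcher runs on it in time $O(N^{k-1-\eta}\cdot N^k)=O(N^{2d-3-\eta})$. The case $d=3$, $\eta=1$ gives the claim on triangles.

\paragraph{Orthogonal vectors.} The strong exponential time hypothesis implies the following \cite{W05}. For every $\gamma>0$, there is a constant $c$ such that no algorithm decides in time $O(p^{2-\gamma})$ whether two lists of $p$ vectors in $\{0,1\}^{c\log p}$ contain an orthogonal pair.

Given $c$, let $k=\max(2,\lceil4c/\eta\rceil)$. Pad the vectors with zeros and cut them into $k$ equal blocks, read as numbers below some $N=O(p^{\eta/4})$. A vector of the first list gives the left box that contains only its tuple of blocks. A vector of the second list gives the right box whose $h$-th set contains all blocks orthogonal to its $h$-th block. Two boxes meet iff their vectors are orthogonal.

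The text has length $O(p^{1+\eta/4})$ and is built in time $O(p^{1+\eta/4}\log p)$. Since $(1+\eta/4)(2-\eta)\leq2-\eta/2$, the assumed matchers solve the problem in time $O(p^{2-\eta/2})$ for every $c$.\qed

\section{Proof of Theorem~\ref{thm:tol}}

Relaxing the bounds does not change which subexpressions are nullable. We may therefore put $R$ in normal form first, and relax the bounds of its loops.

\paragraph{Parses.} Replace each loop $\alpha=S\lp{l}{u}$ by $[_\alpha\,(1\cdot S)^+\,]_\alpha$, where the brackets and $1$ are new symbols. Append an end marker to the expression and to the text, and treat it as a letter. A \emph{parse} is a word of this ordinary expression in which every iteration of a loop contains a letter. The \emph{count} of a matching pair of brackets is the number of symbols $1$ directly inside it. By the definition of loops, $w\in L(R)$ iff $w$ has a parse whose counts all respect their bounds. The same holds for $R^\eta$ and the relaxed bounds.

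A word of the new expression is a parse iff each maximal stretch of new symbols has the following form: at most $d$ closing brackets, then an optional $1$, then at most $d$ factors $[_\alpha1$. There are $m^{O(1)}$ such stretches. From the position automaton of the new expression, we thus obtain in time $m^{O(1)}$ an automaton whose transitions emit one stretch and read the letter that follows it. Its accepting paths are the parses.

The \emph{summary} of a path is obtained from its output by deleting the matching pairs of brackets with their contents, and adding up adjacent numbers. It has the form
\[
c_0\ ]\ c_1\ \cdots\ ]\ c_r\ [\ c_{r+1}\ \cdots\ [\ c_{r+r'}\qquad(r,r'\leq d),
\]
with labelled brackets. Each $c_i$ is at most the length of the path.

\paragraph{The algorithm.} We build a balanced binary tree over the text, in which a node of height $h$ covers at most $2^h$ letters. Each node gets a set of triples, made of a first state, a last state and an approximate summary. At a leaf, these are the transitions on its letter.

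At height $h\geq1$, we combine every triple of the left child with every triple of the right child that starts in its last state. We concatenate the two summaries and add adjacent numbers. Whenever a factor $[_\alpha\,c\,]_\alpha$ appears, we test whether the real interval from $c$ to $(1+\eta)c$ intersects the real interval from $l$ to $u$, where $l,u$ are the bounds of $\alpha$. If so, we delete the factor and continue. If not, we discard the combination. A node with one child takes the triples of that child.

In both cases, we then round each number down to its $b_h=\lceil\log_2(8h^2/\eta)\rceil$ leading bits and remove duplicates. We accept iff the root has a triple from the initial state to a final state.

\paragraph{Correctness.} Let $\pi_h=\prod_{j=1}^h(1+2^{1-b_j})$. Then
\[
\pi_h\leq\exp\Big(\sum_{j\geq1}\frac{\eta}{4j^2}\Big)\leq e^{\eta/2}\leq1+\eta.
\]
Say that $\tilde c$ \emph{approximates} $c$ at height $h$ if $\tilde c\leq c\leq\pi_h\tilde c$. Sums preserve this relation, and rounding turns an approximation at height $h-1$ into one at height $h$.

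Let $\tilde c$ approximate $c$. If $c\in[l,u]$, then $\tilde c$ passes the test. If $\tilde c$ passes the test, then $l/(1+\eta)\leq c\leq(1+\eta)u$. By induction on the height, every node therefore satisfies:
\begin{enumerate}
\item each path over its block whose matching pairs respect the bounds has a triple with the same end states that approximates its summary;
\item each triple approximates the summary of a path over the block, with the same end states, whose matching pairs respect the relaxed bounds.
\end{enumerate}
At the root, these two facts give the two guarantees of the theorem.

\paragraph{Running time.} At height $h\geq1$, a rounded number takes at most $1+(h+1)2^{b_h}=O(h^3)$ values. A summary has at most $2d+1$ numbers. So a node has $(mh)^{O(1)}$ triples and is processed in time $(mh)^{O(1)}$, with exponents that depend only on $d$. There are $O(n/2^h)$ nodes of height $h$, and the series $\sum_h h^{O(1)}/2^h$ converges. The total time is $m^{O(1)}n$.\qed

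\end{document}
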